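\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ba}{\mathbf a}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\KK}{\mathcal K^\perp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dv}{div}

\title[Clustering in all dimensions for a boundary Yamabe problem]{Clustering phenomena in all dimensions for a boundary Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

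\begin{document}
\begin{abstract}
We study a linear perturbation of the problem of finding a conformal metric with constant scalar curvature $K$ and constant boundary mean curvature $H>0$ on a compact $n$-manifold of positive type, in the whole range $K>-n(n-1)H^2$. Let $\pi$ be the trace-free second fundamental form of the boundary. For $K<0$ and $4\le n\le7$, it is known that non-umbilic, non-degenerate minimum points of $\|\pi\|^2$ are clustering blow-up points. We prove that for $n\ge5$ every strict local minimum point is a clustering point, even if it is degenerate or umbilic. The same holds for $n=4$ at non-umbilic points. For $n\ge5$ we also show that a non-umbilic, non-degenerate critical point of $\|\pi\|^2$ carries clusters of bubbles with comparable speeds if and only if it is not a local maximum.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge3$ with boundary. Denote by $\mathcal S_g$ its scalar curvature, by $\mathcal H_g$ the mean curvature of $\de M$ and by $\nu$ the outer unit normal. Given constants $K,H$ and a small $\e\ge0$, we look for positive solutions of
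\begin{equation}\label{pb}
\left\{\begin{aligned}&-\frac{4(n-1)}{n-2}\Delta_gu+\mathcal S_gu=Ku^{\frac{n+2}{n-2}}&&\text{in }M,\\
&\frac2{n-2}\frac{\de u}{\de\nu}+\mathcal H_gu+\e u=Hu^{\frac n{n-2}}&&\text{on }\de M.\end{aligned}\right.
\end{equation}
When $\e=0$, this says that $u^{4/(n-2)}g$ has scalar curvature $K$ and boundary mean curvature $H$. We always assume that $(M,g)$ is of \emph{positive type}: the quadratic form of the linear part at $\e=0$ is coercive. This holds, for instance, if $\mathcal S_g>0$ and $\mathcal H_g=0$.

The geometric problem goes back to Cherrier \cite{C} and Escobar \cite{E1,E2}. We refer to \cite{HL,BC,CS} for existence results with $K>0$, and to \cite{GKMW} for recent work on compactness. For $K<0$, bubbles exist when $\mathfrak D_n:=\sqrt{n(n-1)}\,H/\sqrt{|K|}>1$. Cruz-Bl\'azquez, Malchiodi \& Ruiz \cite{CMR} showed that in dimension three the corresponding blow-up points are isolated and simple.

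For $\e>0$, solutions with one peak were built by Ghimenti, Micheletti \& Pistoia \cite{GMP} when $K=0$. For $K<0$ they were built by Cruz-Bl\'azquez \& Vaira \cite{CV} at non-umbilic points, and by Vaira \cite{V} when $n\ge8$, the boundary is umbilic and the Weyl tensor does not vanish on it. On closed manifolds, the analogous perturbation was studied by Esposito, Pistoia \& V\'etois \cite{EPV}, and clusters were found by Pistoia \& Vaira \cite{PV}. Ahmedou \& Ben Ayed \cite{AB} found clusters for a subcritical problem on half spheres.

Our starting point is the theorem of Cruz-Bl\'azquez, Pistoia \& Vaira \cite{CPV}. Let $\pi$ be the trace-free second fundamental form of $\de M$. They assume $4\le n\le7$, $K<0$ and $\mathfrak D_n>1$, and prove that any number of peaks can collapse at a non-umbilic, non-degenerate minimum point of $\|\pi\|^2$. They suggest that the bound $n\le7$ may be more than technical, and they ask what happens at umbilic points. This leads to the following question.
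\begin{itemize}
\item[(Q)] \emph{In a given dimension $n\ge4$, at which boundary points can peaks cluster?}
\end{itemize}

Let $W_{\delta,\xi}$ be the bubble with centre $\xi\in\de M$ and speed $\delta$ defined in \eqref{block}. We say that solutions $u_\e$ \emph{have $k$ peaks}, with centres $\xi_j=\xi_j(\e)$ and speeds $\delta_j=\delta_j(\e)\to0$, if
\begin{equation}\label{peaks}
\Big\|u_\e-\Big(\frac2H\Big)^{\frac{n-2}2}\sum_{j=1}^kW_{\delta_j,\xi_j}\Big\|_{H^1(M)}\to0
\quad\text{and}\quad\frac{d(\xi_i,\xi_j)}{\delta_i+\delta_j}\to\infty\quad(i\ne j).
\end{equation}
The second condition rules out towers. We call $p$ a \emph{clustering point} if, for every $k$ and all small $\e>0$, there are solutions with $k$ peaks whose centres tend to $p$. A non-empty compact set $\Lambda\subset\de M$ is a \emph{minimum set} if $\|\pi\|$ equals a constant $\pi_0$ on $\Lambda$, and $\|\pi\|>\pi_0$ on $\Omega\setminus\Lambda$ for some compact neighbourhood $\Omega$ of $\Lambda$ in $\de M$.

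\begin{theorem}\label{main}
Assume that
\begin{itemize}
\item[(i)] $n\ge4$ and $(M,g)$ is not conformally equivalent to the Euclidean ball;
\item[(ii)] $H>0$ and $K>-n(n-1)H^2$;
\item[(iii)] $\Lambda$ is a minimum set, with $\pi_0>0$ if $n=4$.
\end{itemize}
Then for every $k\in\mathbb N$ there is $\e_k>0$ such that for all $\e\in(0,\e_k)$ problem \eqref{pb} has a positive solution $u_\e$, and these solutions have $k$ peaks with $d(\xi_j,\Lambda)\to0$.

Moreover, the quotient of the two functions in \eqref{peaks} tends to $1$ uniformly on $M$, and $u_\e$ has a local maximum on $\de M$ at distance $o(\delta_j)$ from each $\xi_j$. If $\pi_0>0$, then $\delta_j\asymp\e$ for $n\ge5$ and $\delta_j\asymp\e/|\log\e|$ for $n=4$. If $\pi_0=0$, then $\delta_j/\e\to\infty$ and $\delta_j\lesssim\e^{1/(n-3)}$.
\end{theorem}

For $K<0$, condition (ii) is exactly $\mathfrak D_n>1$. Taking for $\Lambda$ a single point, or the set of global minimum points of $\|\pi\|$, we obtain the following.

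\begin{corollary}\label{cor}
Assume (ii).
\begin{itemize}
\item[(a)] If $n\ge5$, every strict local minimum point of $\|\pi\|$ is a clustering point. If $n=4$, every non-umbilic one is.
\item[(b)] If $n\ge5$ and $M$ is not conformally equivalent to the ball, then for every $k$ and all small $\e>0$ there are solutions with $k$ peaks.
\end{itemize}
\end{corollary}

Minimality is not necessary. When $\|\pi\|^2$ is a positive Morse function, the next result answers (Q) completely for peaks with \emph{comparable speeds}, that is, with all ratios $\delta_i/\delta_j$ bounded.

\begin{theorem}\label{morse}
Assume $n\ge5$ and (ii). Let $p\in\de M$ be non-umbilic and let $k\ge2$.
\begin{itemize}
\item[(a)] Suppose that along a sequence $\e\to0^+$ there are solutions with $k$ peaks, with comparable speeds and centres tending to $p$. Then $p$ is a critical point of $\|\pi\|^2$, and the Hessian at $p$ is not negative definite.
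\item[(b)] If $p$ is a non-degenerate critical point of $\|\pi\|^2$ and is not a local maximum, then such solutions exist for all small $\e>0$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not know whether Theorem \ref{main} holds at umbilic points when $n=4$; estimate \eqref{far} fails there. We also do not treat different speeds in Theorem \ref{morse}(a).
\end{remark}

\begin{remark}
The positive mass theorem (Theorem \ref{pmt}) is used only when $\Lambda$ contains an umbilic point at which the quantity $N_D$ of \eqref{Nj} vanishes. For $n\le7$ it is classical. For $n\ge8$ we rely on \cite{SY2,BW}.
\end{remark}

The proof of Theorem \ref{main} has two main ingredients. The first is a comparison of the reduced energy of $k$ bubbles with that of $k-1$ of them plus that of the last one. The error is small relative to the interaction, whatever the speeds are. This removes the competition between error and interaction which limits the dimension in \cite{CPV}. We then maximize over all configurations, by induction on $k$. Maximizing over configurations and adding one peak at a time are known devices for subcritical problems \cite{KW,AW}, and our pointwise estimates are in the spirit of \cite{DHR}.

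The second ingredient is a two-sided estimate for the energy of one bubble, which is uniform near umbilic points. We follow the strategy of Brendle \cite{B} and its boundary versions \cite{BC,CS}: a polynomial part of the metric contributes a quadratic form, and the rest contributes a mass. For $K<0$ the sign of the quadratic form cannot be read from its expression. We obtain it by a continuity argument in $K$, based on an infinitesimal rigidity property of hyperbolic balls.

The paper is organized as follows. Section \ref{linear} deals with the linear theory and Section \ref{building} with the building block. Theorems \ref{main} and \ref{morse} are proved in Sections \ref{proof1} and \ref{proof2}. The longer estimates are postponed to the appendices.

We write $f\lesssim g$ if $|f|\le Cg$, and $f\asymp g$ if $f,g\ge0$ and both $f\lesssim g$ and $g\lesssim f$. Constants may depend on $(M,g)$, $K$, $H$, $\Omega$ and $k$.

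\section{The key linear problem}\label{linear}

\subsection{The bubble}
Set $\kappa=K/(n(n-1)H^2)>-1$ and $c_n=\frac{n-2}{4(n-1)}$. We endow $H^1(M)$ with the scalar product
\[
E_g(u,v)=\int_M(\nabla u\cdot\nabla v+c_n\mathcal S_guv)\,dv_g+\frac{n-2}2\int_{\de M}\mathcal H_guv\,d\sigma_g,
\]
and denote by $\|\cdot\|$ both the norm and the dual norm. To treat the two nonlinearities together, let $dm=dv_g+d\sigma_g$ and define two functions $q,b$ by
\[
(q,b)=\Big(\frac{n+2}{n-2},\,n(n-2)\kappa\Big)\ \text{in the interior},\qquad
(q,b)=\Big(\frac n{n-2},\,n-2\Big)\ \text{on the boundary}.
\]
We divide $u$ by $(2/H)^{(n-2)/2}$ and rename $\frac{n-2}2\e$ as $\e$. The solutions of \eqref{pb} become the positive critical points of
\[
J_\e(u)=\frac12E_g(u,u)+\frac\e2\int_{\de M}u^2-\int\frac b{q+1}u_+^{q+1}\,dm .
\]
The functional $J_0$ is conformally invariant, and $J_\e''$ is uniformly continuous on bounded sets.

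Let $I$ be the functional $J_0$ of the Euclidean half-space $(\R^n_+,g_e)$, defined on $D^{1,2}(\R^n_+)$. We write $x=(\tilde x,x_n)$. The \emph{bubbles}
\[
U(x)=\big(|\tilde x|^2+(x_n+1)^2+\kappa\big)^{-\frac{n-2}2},\qquad U_\delta(x)=\lambda^{-1}U(x/\delta),\qquad\lambda:=\delta^{\frac{n-2}2},
\]
are critical points of $I$. Put $\mathfrak E=I(U)$. By the divergence theorem,
\[
\int bU^q\,dm=\gamma_n:=\tfrac{n-2}2|\mathbb S^{n-1}|>0 .
\]
Let $\mathfrak z_\alpha=-\de_\alpha U$ for $\alpha<n$, and let $\mathfrak z_n=\de_\delta U_\delta|_{\delta=1}$.

With the metric $g_\kappa=4U^{4/(n-2)}g_e$, the set $\overline{\R^n_+}\cup\{\infty\}$ is a geodesic ball $B$ in the space form of curvature $\kappa$. Its boundary has principal curvatures $1$. In polar coordinates $g_\kappa=dt^2+\sn(t)^2g_{\mathbb S^{n-1}}$ for $t\le t_0$, where $\sn''+\kappa\sn=0$ and $\sn'(t_0)=\sn(t_0)$. By conformal invariance, $I''(U)[Uf,Uf]$ is a positive multiple of
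\[
\mathfrak q(f)=\int_B(|\nabla f|^2-n\kappa f^2)-\int_{\de B}f^2 .
\]
Let $\mathcal Y\subset H^1(B)$ consist of the functions with no spherical harmonics of degree $0$ or $1$. For $\kappa<0$ the next lemma is contained in \cite[Section 2]{CPV}.

\begin{lemma}\label{nondeg}
The kernel of $I''(U)$ is spanned by $\mathfrak z_1,\dots,\mathfrak z_n$, and $\mathfrak q$ is coercive on $\mathcal Y$.
\end{lemma}
\begin{proof}
Separate variables. In degree $0$ the regular solution of $\Delta f+n\kappa f=0$ is $\sn'(t)$. Its logarithmic derivative at $t_0$ is $-\kappa\ne1$, so there is no kernel. In degree $1$ the radial profile $\sn(t)$ is positive and satisfies the boundary condition. Hence $\mathfrak q\ge0$ in this degree, with an $n$-dimensional kernel. Raising the degree strictly increases $\mathfrak q$. Both claims follow, since $\mathfrak q$ is a compact perturbation of the squared $H^1$ norm.
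\end{proof}

We fix smooth functions $\mathfrak y_1,\dots,\mathfrak y_n$, with compact support in the open half-space and $O(n-1)$-invariant span, such that
\begin{equation}\label{dual}
\int\mathfrak y_\alpha\mathfrak z_\beta=\delta_{\alpha\beta},\qquad\int\mathfrak y_\alpha U=0 .
\end{equation}
Combinations of $U,\mathfrak z_1,\dots,\mathfrak z_n$, multiplied by an invariant cut-off, will do.

\subsection{The correction of the bubble}
We call a smooth symmetric tensor $h$ on $\overline{\R^n_+}$, or on a half-ball, \emph{admissible} if $\tr h=0$ everywhere and $h_{an}=0$ on $\{x_n=0\}$ for all $a\le n$. The metric $g=e^h$ then has Euclidean volume and area elements. Moreover
\[
\mathcal S_g=-\de_a\de_bg^{ab}+\mathcal R,\qquad 2(n-1)\mathcal H_g=-\de_ng^{nn},
\]
where $\mathcal R$ is quadratic in $\de h$ with coefficients smooth in $h$. One integration by parts cancels the boundary term and gives
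\begin{equation}\label{first}
E_{e^h}(u,v)=\int\Big(g^{ab}\de_au\,\de_bv+c_n\de_ag^{ab}\de_b(uv)+c_n\mathcal R\,uv\Big)dx .
\end{equation}
Write its Taylor expansion in $h$ as $E_0+E_1[h]+E_2[h]+\cdots$. For functions and tensors put
\[
r=(\delta^2+|x|^2)^{1/2},\qquad\{v\}=|\nabla v|+|v|/r,\qquad\|h\|_\delta^2=\lambda^2\int\{h\}^2r^{4-2n}dx .
\]
For bounded $r\{h\}$, the term and the remainder of order $j$ are $O\big(\int(r\{h\})^j\{u\}\{v\}\big)$. Also $\{U_\delta\}\lesssim\lambda r^{1-n}$, and $\int\{v\}^2\lesssim\int|\nabla v|^2$ by Hardy's inequality.

Let $h$ have compact support. Then
\[
E_1[h](v,v)=\int h_{ab}\big(c_n\de_a\de_b(v^2)-\de_av\,\de_bv\big).
\]
The integrand vanishes when the Hessian of $v^{-2/(n-2)}$ is a multiple of the identity. Applying this to the bubbles, and differentiating in their parameters, we get
\begin{equation}\label{null}
E_1[h](U_\delta,U_\delta)=0,\qquad E_1[h](U,\mathfrak z_\alpha)=0 .
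\end{equation}
By Lemma \ref{nondeg} there is a unique \emph{correction} $V_h$ with
\[
I''(U_\delta)[V_h,\cdot]=-E_1[h](U_\delta,\cdot),\qquad\int\mathfrak y_\alpha(x/\delta)V_h\,dx=0 ,
\]
and $\|\nabla V_h\|_{L^2}\lesssim\|h\|_\delta$. We define
\[
\Q_\delta(h)=-\tfrac12E_2[h](U_\delta,U_\delta)-\tfrac12E_1[h](U_\delta,V_h),\qquad\text{so that}\quad|\Q_\delta(h)|\lesssim\|h\|_\delta^2 .
\]

\subsection{The sign of the quadratic form}
Let $\mathcal DX$ be the trace-free part of the Lie derivative of the metric along $X$. We use Korn's inequality $\|X\|_{H^1}\lesssim\|\mathcal DX\|_{L^2}+\|X\|_{L^2}$, which holds on bounded Lipschitz domains for $n\ge3$ \cite{D}.

\begin{theorem}\label{sign}
There is $c=c(n,\kappa)>0$ with the following property. For every compactly supported admissible $h$ and every $\delta>0$ there is a smooth vector field $X$, tangent to $\de\R^n_+$, such that
\[
\Q_\delta(h)\ge c\lambda^2\int_{\R^n_+}|h-\mathcal DX|^2r^{2-2n}dx .
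\]
\end{theorem}

\begin{proof}
By scaling we may take $\delta=1$.

\emph{Step 1: a geometric formulation.} Let $\hat g$ be a metric on $B$, with boundary metric $\gamma$ and second fundamental form $A$. Set
\[
\F(\hat g)=\int_B\big(\mathcal S_{\hat g}-(n-1)(n-2)\kappa\big)+2\int_{\de B}(\tr A-n+2).
\]
Then $\F'(\hat g)\sigma=-\int_B\langle\mathcal E,\sigma\rangle-\int_{\de B}\langle\mathcal B,\sigma\rangle$, where
\[
\mathcal E=\mathrm{Ric}-\tfrac12\big(\mathcal S_{\hat g}-(n-1)(n-2)\kappa\big)\hat g,\qquad\mathcal B=A-(\tr A-n+2)\gamma .
\]
So $g_\kappa$ is a critical point. We write $\F''$ for the Hessian there, and $\mathcal E',\mathcal B',A'$ for the linearizations. Now $\F(4u^{4/(n-2)}e^h)$ equals $2^{n-1}/c_n$ times the functional $J_0$ of $e^h$ evaluated at $u$. Hence $-\Q_1(h)$ is a positive multiple of the stationary value in $f$ of $\F''(\hat h+fg_\kappa,\hat h+fg_\kappa)$, where $\hat h=4U^{4/(n-2)}h$.

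Given a smooth symmetric tensor $\sigma$ on $B$, minimize $\|\sigma-\mathcal DX\|_{L^2}$ over the fields tangent to $\de B$. By Korn's inequality and elliptic regularity, a smooth minimizer exists. This gives a smooth splitting
\begin{equation}\label{york}
\sigma=T+\mathcal L_Xg_\kappa+fg_\kappa,\qquad\tr T=0,\quad\dv T=0,\quad T(\nu,\cdot)\text{ normal to }\de B .
\end{equation}
Let $\mathcal T$ be the $H^1$ closure of the smooth tensors $T$ with these three properties. It is $L^2$-orthogonal to the other two terms. By diffeomorphism invariance, $\mathcal L_Xg_\kappa$ lies in the kernel of $\F''$. So we may replace $\hat h$ by its component $T$.

\emph{Step 2: the form on $\mathcal T$.} Let $T\in\mathcal T$ be smooth and put $s=T(\nu,\nu)$. The variation formula for the Ricci tensor \cite[Theorem 1.174]{Be} gives $2\mathcal E'(T)=\nabla^*\nabla T+2\kappa T$. We use tangential indices $i,j$ on $\de B$. Differentiating $T_{j\nu}=0$ and using $\dv T=0$, we find
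\[
\nabla_iT_{j\nu}=s\gamma_{ij}-T_{ij},\qquad\nabla_\nu T_{\nu\nu}=-ns .
\]
Therefore
\begin{gather*}
2A'(T)_{ij}=\nabla_\nu T_{ij}-\nabla_iT_{j\nu}-\nabla_jT_{i\nu}+s\gamma_{ij}=\nabla_\nu T_{ij}+2T_{ij}-s\gamma_{ij},\\
2(\tr A)'(T)=s,\qquad2\mathcal B'(T)_{ij}=\nabla_\nu T_{ij}-2s\gamma_{ij}.
\end{gather*}
Integrating by parts,
\[
\F''(T,T)=-\frac12\int_B\big(|\nabla T|^2+2\kappa|T|^2\big)-\frac{n+2}2\int_{\de B}s^2,\qquad
\F''(T,fg_\kappa)=\frac{n-2}2\int_{\de B}fs .
\]
Also $\F''(fg_\kappa,fg_\kappa)=\frac{(n-1)(n-2)}2\mathfrak q(f)$.

If $Y$ is a conformal Killing field, then $\dv(T(Y))=0$, so $\int_{\de B}s\langle Y,\nu\rangle=0$. The functions $\langle Y,\nu\rangle$ span the spherical harmonics of degree $0$ and $1$. Hence there is a stationary point $f_T\in\mathcal Y$, and minus the stationary value is
\begin{equation}\label{QT}
\begin{aligned}
Q(T)={}&\frac12\int_B\big(|\nabla T|^2+2\kappa|T|^2\big)+\frac{n+2}2\int_{\de B}s^2\\
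&+(n-2)\max_{f\in\mathcal Y}\Big(-\int_{\de B}fs-\frac{n-1}2\mathfrak q(f)\Big).
\end{aligned}
\end{equation}
The last term is non-negative.

\emph{Step 3: $Q$ is coercive on $\mathcal T$.} Identify $B$ with the Euclidean unit ball by a rotationally symmetric conformal map. The conditions defining $\mathcal T$ are conformally invariant, up to multiplying $T$ by a power of the conformal factor. So as $\kappa$ varies, the forms $Q$ are a continuous family on a fixed Hilbert space. Each is a compact perturbation of a coercive form. Thus the lowest eigenvalue $\mu(\kappa)$ of $Q$ relative to $L^2$ is attained and continuous, and we must show that it is positive.

For $\kappa>0$ this is clear. For $\kappa=0$, a null vector would be a constant tensor with $T(\nu,\cdot)=0$ on $\de B$, hence zero. It remains to exclude that $\mu(\kappa)=0$ for some $\kappa\in(-1,0)$.

Let $T\neq0$ be a null vector and put $\sigma=T+f_Tg_\kappa$. By \eqref{york}, $\F''(\sigma,\sigma')=0$ for all smooth $\sigma'$. In particular $\mathcal E'(\sigma)=0$ in distributions. The null space is finite dimensional and $O(n)$-invariant, so the trace of $T$ on $\de B$ is smooth. Then $f_T$ is smooth, since it solves a Robin problem with smooth data. Next, $T$ is smooth, since it solves a Dirichlet problem for $\nabla^*\nabla+2\kappa$ with smooth data. So $\mathcal E'(\sigma)=0$ and $\mathcal B'(\sigma)=0$ classically. Taking traces, $\sigma$ preserves to first order the equations $\mathrm{Ric}=(n-1)\kappa\hat g$ and $A=\gamma$.

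Linearize the normal coordinates at the centre of $B$. This gives a smooth field $X$, not necessarily tangent to $\de B$, such that $\tilde\sigma=\sigma-\mathcal L_Xg_\kappa$ satisfies $\tilde\sigma(\de_t,\cdot)=0$ and $\tilde\sigma=O(t^2)$. View $\tilde\sigma(t)$ as a field of endomorphisms on $\mathbb S^{n-1}$. The shape operator of the sphere of radius $t$ varies by $\frac12\de_t\tilde\sigma$. The linearized Riccati and Codazzi equations read
\[
\de_t\big(\sn^2\de_t\tr\tilde\sigma\big)=0,\qquad\de_t\big(\dv_{\mathbb S^{n-1}}\tilde\sigma-d\tr\tilde\sigma\big)=0 .
\]
Since $\tilde\sigma=O(t^2)$, the tensor $\tilde\sigma$ is trace-free and divergence-free on every sphere. It follows that $\tilde\sigma\in\mathcal T$.

With $\zeta=\langle X,\nu\rangle$, the linearized boundary condition is
\[
\tfrac12\de_t\tilde\sigma=\nabla^2_\gamma\zeta+(1+\kappa)\zeta\gamma\quad\text{on }\de B .
\]
The two sides are $L^2$-orthogonal, so both vanish. As $\de B$ has curvature $1+\kappa$, the function $\zeta$ is a spherical harmonic of degree $1$. Hence it is the normal component of a Killing field. Subtracting this field, we may assume that $X$ is tangent to $\de B$. By the orthogonality in \eqref{york}, $T=\tilde\sigma$.

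Thus $T(\de_t,\cdot)=0$, and $\nabla_iT_{jt}=-(\sn'/\sn)T_{ij}$ on every sphere. Consequently
\[
|\nabla T|^2+2\kappa|T|^2\ge2\Big(\frac{\sn'^2}{\sn^2}+\kappa\Big)|T|^2=\frac{2|T|^2}{\sn^2}.
\]
By \eqref{QT}, $Q(T)>0$, a contradiction.

\emph{Step 4: conclusion.} We have shown that $\Q_1(h)\ge c\|T\|^2_{H^1(B)}$. In the half-space $T=4U^{4/(n-2)}(h-\mathcal DX)$. The volume element of $g_\kappa$ is comparable to $r^{-2n}dx$, and the distance to the point $\infty$ is comparable to $r^{-1}$. Hardy's inequality at that point gives the claim.
\end{proof}

\section{The building block}\label{building}

\subsection{The coordinates}
Let $D=\lfloor\frac{n-2}2\rfloor$. Consider symmetric tensors whose entries are homogeneous polynomials of degree $j\ge1$. Call such a tensor \emph{trivial} if it equals $\mathcal L_Xg_e+fg_e$ for some polynomial $f$ and some polynomial field $X$ tangent to $\de\R^n_+$. Fields of the form $x_nY(\tilde x)$ show that every such tensor is the sum of an admissible one and a trivial one. So the trivial tensors have an $O(n-1)$-invariant complement $\mathcal N_j$ made of admissible tensors. We fix one for each $j$.

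\begin{lemma}\label{chart}
There is $r_0\in(0,\frac18)$ with the following property. For each $\xi\in\de M$ and each orthonormal frame of $T_\xi\de M$, there are coordinates $x=x_\xi$ on $B^+_{3r_0}$ centred at $\xi$, and a positive function $\varphi_\xi$ on $M$ with $\varphi_\xi(\xi)=1$, such that $g_\xi:=\varphi_\xi^{4/(n-2)}g$ equals $e^{h_\xi}$ in the chart. Here $h_\xi$ is admissible and
\[
h_\xi=P_\xi+O(|x|^{D+1}),\qquad P_\xi=\sum_{j=1}^DP^j_\xi,\quad P_\xi^j\in\mathcal N_j .
\]
These objects depend smoothly on $\xi$ and the frame. Changing the frame only rotates $\tilde x$.
\end{lemma}
\begin{proof}
Start from Fermi coordinates. For $j=1,\dots,D$ in turn, write the term of degree $j$ of $\log g$ as $P^j+\mathcal L_Xg_e+fg_e$, with $X,f$ depending on it linearly and equivariantly. Pull back by $x\mapsto x-X$ and multiply the metric by $e^{-f}$. This leaves $P^j$ and does not change the lower order terms.

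Next pull back by $x\mapsto x+x_nY(\tilde x)$. We choose $Y$ so that on the boundary $\de_n$ becomes normal, with $g_{nn}=\det(g_{ij})_{i,j<n}^{1/(n-1)}$. Since $P$ is admissible, $Y=O(|\tilde x|^{D+1})$. Finally divide the metric by $(\det g)^{1/n}$, and extend the conformal factor to $M$ with a radial cut-off.
\end{proof}

Fix a radial cut-off $\chi$, equal to $1$ on $B_{r_0}$ and supported in $B_{2r_0}$, all of whose positive powers are smooth. Let $\chi_s=\chi(\cdot/s)$. For $1\le j\le D$ put
\begin{equation}\label{Nj}
N_j(\xi)=\sum_{0\le i\le j-2}|\nabla^i\mathrm{Weyl}_g(\xi)|+\sum_{0\le i\le j-1}|\nabla_{\de M}^i\pi(\xi)|,\qquad
w_j(\delta)=\delta^{n-2}\int_\delta^1t^{2j+1-n}dt .
\end{equation}
For small $\delta$ we have $w_j\asymp\delta^{2j}$ if $2j<n-2$, and $w_j=\delta^{n-2}|\log\delta|$ if $2j=n-2$. For $a=(\delta,\xi)$ let
\[
\Theta(a)=\delta^{n-2}+\sum_{j=1}^DN_j(\xi)^2w_j(\delta).
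\]

\begin{lemma}\label{poly}
For small $\delta$ the following hold.
\begin{itemize}
\item[(i)] $N_j(\xi)\asymp\sum_{i\le j}|P^i_\xi|$.
\item[(ii)] $\Q_\delta(\chi_{1/2}P_\xi)+\lambda^2\asymp\Theta(a)$, and $\Q_\delta(\chi_{1/2}P_\xi)\asymp\sum_j|P^j_\xi|^2w_j(\delta)$.
\item[(iii)] $\Q_\delta(\chi_{1/2}P^1_\xi)=\beta(\delta)\|\pi(\xi)\|^2$, where $\beta(\delta)\asymp w_1(\delta)$ does not depend on $\xi$.
\item[(iv)] If $n\ge5$, $\delta'\le\delta$ and $d(\xi,\xi')\le L\delta$, then $\Theta(\delta',\xi')\le C_L(\delta'/\delta)^2\Theta(\delta,\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By conformal covariance we may compute $N_j$ for $g_\xi$, up to bounded factors. The derivatives of highest order in \eqref{Nj} are then those of the linearizations $\mathrm{Weyl}'(P^j)$ and $\pi'(P^j)$, up to $O(\sum_{i<j}|P^i|)$. By induction, it suffices to show that $(\mathrm{Weyl}',\pi')$ is injective on $\mathcal N_j$.

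Suppose that both vanish at $P\in\mathcal N_j$. Since $n\ge4$, the linearized Schouten tensor is a Codazzi tensor, hence a Hessian. After adding some $fg_e$ the linearized Riemann tensor vanishes. So $P=\mathcal DX$ with $X$ homogeneous of degree $j+1$. The condition $\pi'(P)=0$ says that $X^n|_{x_n=0}$ has a pure trace Hessian. Hence it is zero or a multiple of $|\tilde x|^2$, and it can be removed by a conformal Killing field. Thus $P$ is trivial, and $P=0$.

(ii) The upper bound follows from $|\Q_\delta(h)|\lesssim\|h\|_\delta^2$. On the half-annulus $A=B_2^+\setminus B_1^+$, the tensors $\mathcal DX$ with $X\in H^1$ tangent to $\{x_n=0\}$ form a closed subspace of $L^2$, by Korn's inequality. This subspace meets $\bigoplus\mathcal N_j$ only at $0$. Indeed, the third derivatives of $X$ are linear combinations of the second derivatives of $\mathcal DX$, so $X$ is a polynomial whenever $\mathcal DX$ is. Hence $\int_A|P-\mathcal DX|^2\ge c\sum|P^j|^2$. Rescale this inequality to the dyadic half-annuli between the radii $\delta$ and $r_0/2$, and apply Theorem \ref{sign}. This gives the second estimate in (ii). The first follows from it by (i).

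(iii) The map $\pi'$ identifies $\mathcal N_1$ equivariantly with the trace-free symmetric matrices, and $\pi'(P^1_\xi)=\pi(\xi)$. This representation of $O(n-1)$ is irreducible, so every invariant quadratic form on it is a multiple of the squared norm. The size of $\beta$ is given by (ii).

(iv) Taylor's formula gives $N_j(\xi')\le C_L\big(\sum_{l\ge j}N_l(\xi)\delta^{l-j}+\delta^{D+1-j}\big)$. Combine this with $w_j(\delta')\lesssim(\delta'/\delta)^2w_j(\delta)$, with $\delta^{2(l-j)}w_j\lesssim w_l$ and with $\delta^{2(D+1-j)}w_j\lesssim\delta^{n-2}$.
\end{proof}

\subsection{The energy of the building block}
Let $\G f$ be the solution of $E_g(\G f,v)=\int fv\,dm$ for all $v$. For $a=(\delta,\xi)$ we define
\begin{equation}\label{block}
\bar U_a=\varphi_\xi\,\chi U_\delta,\qquad W_a=\G(b\bar U_a^q),\qquad
z_{a,\alpha}(v)=\delta^{-\frac{n+2}2}\int\mathfrak y_\alpha\Big(\frac x\delta\Big)\frac v{\varphi_\xi}\,dx .
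\end{equation}
We identify the functional $z_{a,\alpha}$ with its density with respect to $m$. Note that $z_{a,\alpha}(\bar U_a)=0$ and $\|W_a-\bar U_a\|=\|J_0'(\bar U_a)\|$. The following result is proved in Appendix \ref{appB}.

\begin{proposition}\label{energy}
Let $n\ge4$, and let $M$ be not conformally equivalent to the ball. Then $\|J_0'(\bar U_a)\|^2\lesssim\Theta(a)$. Suppose that $u_a\in H^1(M)$ satisfies $\|u_a-\bar U_a\|^2\lesssim\Theta(a)$ and $J_0'(u_a)\in\mathrm{span}\{z_{a,\alpha}\}$. Then, as $\delta\to0$ and uniformly for $\xi$ in a compact set $\Omega\subset\de M$, the deficit $F(a):=\mathfrak E-J_0(u_a)$ satisfies
\begin{equation}\label{deficit}
F(a)\asymp\Theta(a),\qquad F(a)=\beta(\delta)\big(\|\pi(\xi)\|^2+o(1)\big).
\end{equation}
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{proof1}

\subsection{The ansatz}
For a configuration $\ba=(a_1,\dots,a_k)$, with $a_i=(\delta_i,\xi_i)$, put
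\[
W=\sum_iW_{a_i},\qquad z_{i\alpha}=z_{a_i,\alpha},\qquad
\ee_{ij}=\ee(a_i,a_j)=\Big(\frac{\delta_i\delta_j}{\delta_i^2+\delta_j^2+d(\xi_i,\xi_j)^2}\Big)^{\frac{n-2}2}.
\]
Let $\KK\subset H^1(M)$ be the common kernel of the $z_{i\alpha}$. For a small $\eta>0$, let $\mathcal A_k$ be the set of configurations with all $\delta_i<\eta$ and all $\ee_{ij}<\eta$ for $i\neq j$. No relation among the speeds is imposed. In the next subsection, $o(1)$ refers to the limit $\max(\e,\delta_i,\ee_{ij})\to0$.

\subsection{The reduction process}
The next two results are proved in Appendix \ref{appC}.

\begin{proposition}\label{reduction}
Let $\eta$ be small. For $0\le\e<\eta$ and $\ba\in\mathcal A_k$ there is a positive function $u_{\e,\ba}\in\KK$, depending smoothly on $(\e,\ba)$, such that $J_\e'(u_{\e,\ba})=\sum c_{i\alpha}z_{i\alpha}$. Moreover:
\begin{itemize}
\item[(a)] $\sup_M|u_{\e,\ba}/W-1|+\|u_{\e,\ba}-W\|+\sum|c_{i\alpha}|=o(1)$.
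\item[(b)] If $\|\tilde u-W\|$ is smaller than a fixed constant, then
\[
\|u_{\e,\ba}-\tilde u\|\lesssim\big\|J_\e'(\tilde u)|_{\KK}\big\|+\sum|z_{i\alpha}(\tilde u)| .
\]
\item[(c)] $u_{\e,\ba}$ is a solution if and only if $\ba$ is a critical point of the \emph{reduced energy}
\[
\Phi_k(\ba)=J_\e(u_{\e,\ba})-k\mathfrak E .
\]
\end{itemize}
\end{proposition}

\begin{lemma}\label{add}
Let $\eta$ be small, $\ba\in\mathcal A_k$, and let $\ba^j$ be obtained from $\ba$ by deleting $a_j$. Then, with $\Phi_0=0$,
\[
\Phi_{k-1}(\ba^j)+\Phi_1(a_j)-\Phi_k(\ba)\asymp\sum_{i\ne j}\ee_{ij}.
\]
\end{lemma}

For $k=1$, apply (b) with $\e=0$ and $\tilde u=W_a$. Since $\|W_a-\bar U_a\|=\|J_0'(\bar U_a)\|$, we get $\|u_{0,a}-\bar U_a\|\lesssim\|J_0'(\bar U_a)\|$. So Proposition \ref{energy} applies to $u_{0,a}$. The space $\KK$ does not depend on $\e$, hence $\de_\e\Phi_1=\frac12\int_{\de M}u_{\e,a}^2$. By (a), Lemma \ref{aux}(iii) and dominated convergence,
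\begin{equation}\label{one}
\Phi_1(a)=(\mathfrak c+o(1))\e\delta-F(a),\qquad\mathfrak c:=\frac12\int_{\de\R^n_+}U^2 .
\end{equation}

\subsection{The reduced problem}
Let $\mathsf M_k$ be the supremum of $\Phi_k$ over the configurations of $\mathcal A_k$ with centres in $\Omega$, and let $\mathsf M_0=0$. From now on $\eta$ is fixed and small, and $\e\to0$. Put
\[
s_\e=\e\ \text{ if }n\ge5,\qquad s_\e=\e/|\log\e|\ \text{ if }n=4,
\]
so that $w_1(s_\e)\asymp\e s_\e$. We often use the following remark: among $k$ points with mutual distances at least $2\sigma$, one is at distance at least $\sigma$ from any $k-1$ given points.

\begin{proposition}\label{max}
For small $\e$ the supremum $\mathsf M_k$ is positive and attained. At a maximizer, for every $j$,
\begin{equation}\label{bounds}
s_\e\lesssim\delta_j\lesssim\bar\delta_\e,\qquad\Theta(a_j)+\sum_{i\ne j}\ee_{ij}\lesssim\e\delta_j .
\end{equation}
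Here $\bar\delta_\e=s_\e$ if $\pi_0>0$, and $\bar\delta_\e=\e^{1/(n-3)}$ if $\pi_0=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{add}, \eqref{one} and \eqref{deficit},
\[
\Phi_k(\ba)\le\sum_i\big(C\e\delta_i-c\Theta(a_i)\big)-c\sum_{i<j}\ee_{ij}.
\]
We have $\Theta\ge\delta^{n-2}$, and $\Theta\ge\pi_0^2w_1$ on $\Omega$. So $\Phi_k(\ba)\ge0$ implies that $\max\delta_i\lesssim\bar\delta_\e$ and $\ee_{ij}\lesssim\e\bar\delta_\e$. Next,
\begin{equation}\label{far}
(s_\e\bar\delta_\e)^{\frac{n-2}2}=o(\e s_\e).
\end{equation}
For $n\ge5$ this holds because $(n-2)^2>4(n-3)$. For $n=4$ it holds because $\pi_0>0$. Hence a bubble of speed $O(s_\e)$, placed at a fixed distance from the centres of such a configuration, has interaction $o(\e s_\e)$ with it.

We argue by induction on $k$. To a maximizer for $k-1$ add a bubble $(ts_\e,\xi)$. We choose $\xi$ among $k$ fixed points of $\Omega$, far from the other centres. For a small fixed $t$ we have $\Phi_1(ts_\e,\xi)\ge(\mathfrak ct/2-Ct^2)\e s_\e$. By Lemma \ref{add} and \eqref{far}, there is $c_0>0$ with
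\[
\mathsf M_k\ge\mathsf M_{k-1}+2c_0\e s_\e .
\]
Now let $\Phi_k(\ba)\ge\mathsf M_k-c_0\e s_\e$. Since $\Phi_{k-1}(\ba^j)\le\mathsf M_{k-1}$, Lemma \ref{add} gives
\[
\Phi_1(a_j)-c\sum_{i\ne j}\ee_{ij}\ge c_0\e s_\e\qquad\text{for every }j .
\]
With \eqref{one} this proves \eqref{bounds} for $\ba$. So maximizing sequences stay in a compact subset of $\mathcal A_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: completed}
Let $\ba$ be a maximizer. Suppose that replacing $a_j$ by $a'$, with centre in $\Omega$, gives another element of $\mathcal A_k$. Lemma \ref{add}, applied to both configurations, yields
\begin{equation}\label{replace}
\Phi_1(a')-C\sum_{i\ne j}\ee(a_i,a')\le\Phi_1(a_j).
\end{equation}

\emph{The centres tend to $\Lambda$.} Suppose that $\xi_j\to\xi_*\in\Omega\setminus\Lambda$ along a sequence. Then $\|\pi(\xi_*)\|>\pi_0$, so $\delta_j\asymp s_\e$ by \eqref{bounds}. Fix $\theta>0$ and $k$ points near $\Lambda$ at which $\|\pi\|^2\le\|\pi(\xi_*)\|^2-\theta$. One of them, say $\xi'$, is far from the centres $\xi_i$, $i\ne j$. For $a'=(\delta_j,\xi')$, \eqref{one} and \eqref{deficit} give
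\[
\Phi_1(a')-\Phi_1(a_j)\ge\theta\beta(\delta_j)-o(\e s_\e)\ge c\,\e s_\e .
\]
This contradicts \eqref{replace} and \eqref{far}. So the centres lie in the interior of $\Omega$, and $\ba$ is a critical point of $\Phi_k$. By Proposition \ref{reduction}, $u_\e=u_{\e,\ba}$ is a positive solution and $u_\e/W\to1$ uniformly.

\emph{The speeds.} In view of \eqref{bounds}, it remains to show that $\delta_j/\e\to\infty$ when $\pi_0=0$. Given a large $L$, use \eqref{replace} with $a'=(L\e,\xi')$. Here $\xi'$ is far from the other centres and is one of $k$ fixed points where $\|\pi\|\le1/L$. We get $(\mathfrak cL-C-o(1))\e^2\le C\e\delta_j$, as required.

\emph{There are no towers.} Suppose that $\delta_j\le\delta_i$ and $d(\xi_i,\xi_j)\lesssim\delta_i$ along a sequence, with $i\ne j$. By \eqref{bounds},
\begin{equation}\label{tower}
(\delta_j/\delta_i)^{\frac{n-2}2}\asymp\ee_{ij}\lesssim\e\delta_j .
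\end{equation}
So $\delta_j/\delta_i\to0$, which forces $\pi_0=0$ and $n\ge5$. Fix a large $L$. There is a point $\xi'$ within distance $CL\delta_i$ of $\xi_i$ and at distance at least $L\delta_i$ from every $\xi_l$, $l\ne j$. Let $a'=(L\delta_j,\xi')$. By \eqref{tower},
\[
\ee(a_l,a')\le\Big(\frac{L\delta_j}{2d(\xi_l,\xi')}\Big)^{\frac{n-2}2}\le C\e\delta_j ,
\]
with $C$ independent of $L$. By Lemma \ref{poly}(iv) and \eqref{bounds},
\[
\Theta(a')\le C_L(\delta_j/\delta_i)^2\e\delta_i=o(\e\delta_j).
\]
Then \eqref{replace} gives $\mathfrak cL-C\le\mathfrak c+o(1)$, which is false for large $L$. This proves \eqref{peaks}.

Finally, rescaled at $(\delta_j,\xi_j)$, the function $u_\e$ converges to $U$ locally uniformly, hence in $C^1_{loc}$. Since $\de_nU<0$ and $U$ has its only maximum at $0$, the claim on local maxima follows.\qed

\section{Proof of Theorem \ref{morse}}\label{proof2}

Let $\mathfrak f=\|\pi\|^2$ and $\lambda_i=\delta_i^{(n-2)/2}$. We use normal coordinates of $\de M$ at $p$. The following expansion is proved in Appendix \ref{appD}.

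\begin{proposition}\label{gradient}
Let $n\ge5$ and $k\geq2$. Suppose that $\e\to0$, $\xi_j\to p$ and $\delta_j\asymp\delta$ for all $j$. Put $\rho=\min_{i\ne j}|\xi_i-\xi_j|$ and $\ee=(\delta/\rho)^{n-2}$, and assume $\ee\to0$. Then there is a constant $\mathfrak b=\mathfrak b(n,\kappa)>0$ such that
\begin{align}
\delta_i\de_{\delta_i}\Phi_k&=\mathfrak c\,\e\delta_i-2\mathfrak b\,\delta_i^2\,\mathfrak f(\xi_i)+o(\e\delta+\delta^2)+O(\ee),\label{gd}\\
\nabla_{\xi_i}\Phi_k&=-\nabla_{\xi_i}\Big(\mathfrak b\,\delta_i^2\,\mathfrak f(\xi_i)+\sum_{j\ne i}\frac{\gamma_n\lambda_i\lambda_j}{|\xi_i-\xi_j|^{n-2}}\Big)+O\big(\e\delta^2+\delta^3|\log\delta|\big)+o(\ee/\rho).\label{gx}
\end{align}
\end{proposition}

\subsection{The necessary condition}
Let $u_\e$ be as in Theorem \ref{morse}(a). In the variables rescaled at the $j$-th peak, the map $a\mapsto(z_{a,\alpha}(u_\e))_\alpha$ converges in $C^1_{loc}$. By \eqref{dual}, its limit vanishes at $(1,0)$ and has an invertible differential there. So after changing each $a_j$ by $o(\delta_j)$ we have $u_\e\in\KK$. By Proposition \ref{reduction}(b) and (c), $u_\e=u_{\e,\ba}$ and $\ba$ is a critical point of $\Phi_k$.

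From \eqref{gd} we get $\e\delta\lesssim\delta^2+\ee$. By Young's inequality, $\delta^{3-4/n}\lesssim\delta^2\rho+\ee/\rho$. Hence the error in \eqref{gx} is $o(\delta^2\rho+\ee/\rho)$.

Pass to a subsequence and choose a closest pair of centres. Let $S$ be the set of indices whose centres stay within distance $O(\rho)$ of this pair. The remaining centres are at distance much larger than $\rho$ from it. Let $\bar\xi$ be the barycentre of the $\xi_i$, $i\in S$, with weights $\delta_i^2$. Multiply \eqref{gx} by $\xi_i-\bar\xi$ and sum over $S$. The term $\nabla\mathfrak f(\bar\xi)$ cancels, and we obtain
\[
\mathfrak b\sum_{i\in S}\delta_i^2\,\nabla^2\mathfrak f(p)[\xi_i-\bar\xi,\xi_i-\bar\xi]
=(n-2)\gamma_n\sum_{\substack{i,j\in S\\i<j}}\frac{\lambda_i\lambda_j}{|\xi_i-\xi_j|^{n-2}}+o(\delta^2\rho^2+\ee).
\]
The sum on the right is comparable to $\ee$. If $\nabla^2\mathfrak f(p)$ were negative definite, the left side would be at most $-c\delta^2\rho^2$, which is impossible. The identity also shows that $\ee\lesssim\delta^2\rho^2$. Then \eqref{gx} gives $\nabla\mathfrak f(\xi_i)\to0$, so $\nabla\mathfrak f(p)=0$.

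\subsection{The sufficient condition}
As in \cite{CPV}, set $\delta_i=\e d_i$ and $\xi_i=\e^{(n-4)/n}\tau_i$. Let $d_0=\mathfrak c/(2\mathfrak b\,\mathfrak f(p))$ and
\[
\Psi(d,\tau)=\frac{\mathfrak b}2\sum_id_i^2\,\nabla^2\mathfrak f(p)[\tau_i,\tau_i]+\gamma_n\sum_{i<j}\frac{(d_id_j)^{\frac{n-2}2}}{|\tau_i-\tau_j|^{n-2}} .
\]
By Proposition \ref{gradient}, locally uniformly in $(d,\tau)$,
\[
\e^{-2}\de_{d_i}\Phi_k\to2\mathfrak b\,\mathfrak f(p)(d_0-d_i),\qquad\e^{-\frac{4(n-2)}n}\nabla_\tau\Phi_k\to-\nabla_\tau\Psi .
\]
Split $\tau=(\tau^+,\tau^-)$ along the positive and negative eigenspaces of $\nabla^2\mathfrak f(p)$. The positive one is not trivial. On the configurations with $\tau^-=0$ and all $d_i=d_0$, the function $\Psi$ is positive and proper. Let $\mathcal X$ be a non-empty sublevel set of this restriction at a regular value. For a small $\theta>0$ consider the compact set
\[
\mathcal C=[d_0-\theta,d_0+\theta]^k\times\mathcal X\times\{|\tau^-|\le\theta\}.
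\]
Both terms of $\Psi$ give $\tau^-\cdot\nabla_{\tau^-}\Psi\le0$, and the first gives a strict inequality for $\tau^-\ne0$. So for small $\e$, the field $\nabla\Phi_k$ points strictly outwards on $\{|\tau^-|=\theta\}$ and strictly inwards on the other faces of $\mathcal C$.

Suppose that $\Phi_k$ has no critical point in $\mathcal C$. Then every trajectory of $\nabla\Phi_k$ leaves $\mathcal C$ through $\{|\tau^-|=\theta\}$, at a time which depends continuously on the initial point. If there are no variables $\tau^-$, this is already absurd. Otherwise fix the initial values of $d$ and $\tau^+$, and take the $\tau^-$ component of the exit point. This retracts the ball $\{|\tau^-|\le\theta\}$ onto its boundary, a contradiction. Proposition \ref{reduction} now gives the solutions.\qed

\appendix

\section{Auxiliary results}\label{appA}

The kernel of $\G$ is the Green function of the conformal Laplacian with its boundary operator. We use the standard facts that it is positive, continuous off the diagonal and $O(d(x,y)^{2-n})$. Put
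\[
r_a=(\delta^2+d(\cdot,\xi)^2)^{1/2},\qquad\omega_a=\lambda r_a^{2-n},\qquad d\mu_a=\lambda^{-1}\omega_a^q\,dm .
\]
The measures $\mu_a$ have bounded mass. An index $i$ stands for $a_i$. Estimates like (ii) and (iv) below go back to Bahri \cite{Ba}.

\begin{lemma}\label{aux}
Let $n\ge4$ and let the speeds be small.
\begin{itemize}
\item[(i)] There is $s>0$ such that $|\G(\theta\omega_a^q)|\lesssim\omega_a(\int|\theta|\,d\mu_a)^s$ whenever $|\theta|\le1$. If $|f|\le\omega_a/r_a$ in the interior and $|f|\le\omega_a$ on $\de M$, then $|\G f|\lesssim r_a\omega_a$.
\item[(ii)] If $0<t<\frac{q+1}2$, then $\int\omega_i^{q+1-t}\omega_j^t\lesssim\ee_{ij}^t$, both in the interior and on $\de M$. In particular $\omega_j/\omega_i\to0$ in $\mu_i$-measure as $\ee_{ij}\to0$.
\item[(iii)] $|W_a-\bar U_a|\lesssim r_a\omega_a$, $W_a\asymp\omega_a$ and $|\nabla W_a|\lesssim\omega_a/r_a$.
\item[(iv)] $E_g(W_i,W_j)\asymp\ee_{ij}$ if $\ee_{ij}$ is small.
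\end{itemize}
\end{lemma}
\begin{proof}
(i) For $0<\gamma<n-1$ we have $\int d(x,y)^{-\gamma}d\mu_a(y)\lesssim r_a(x)^{-\gamma}$. Take $\gamma$ slightly larger than $n-2$ and apply H\"older's inequality. For the second bound, split the integral into the regions $d(x,y)\le r_a(x)/4$, $r_a(y)\le4r_a(x)$ and the rest. Each contributes $O(\lambda r_a(x)^{3-n})$.

(ii) Let $\varrho^2=\delta_i^2+\delta_j^2+d(\xi_i,\xi_j)^2$, so that $\varrho^2\le2(r_i^2+r_j^2)$. Let $N$ be the dimension of the domain of integration; then $(q+1)(n-2)=2N$. Where $r_j\ge r_i$ we have $\omega_j\lesssim\lambda_j\varrho^{2-n}$, and $\int\omega_i^{q+1-t}\lesssim\lambda_i^t$. Where $r_j\le r_i$ we have $r_i\ge c(\varrho+r_j)$, so the integral is $O(\lambda_i^{q+1-t}\lambda_j^t\varrho^{-N})$. Both bounds are $O(\ee_{ij}^t)$.

(iii) Computing in the metric $g_\xi$, we see that $W_a-\bar U_a=\G f$ with $f$ as in (i), up to a constant. This gives the first bound. It also gives the second where $r_a\le\theta$, for a small fixed $\theta$. Where $r_a\ge\theta$, the function $W_a/\lambda$ is uniformly close to $\gamma_n$ times the Green function with pole $\xi$. The gradient bound follows from rescaled Schauder estimates.

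(iv) Assume $\delta_j\le\delta_i$ and $\ee_{ij}\to0$. Then $\delta_j/\varrho\to0$ and $\lambda_jW_i(\xi_j)\asymp\ee_{ij}$. By (iii), the region $r_j\le\sqrt{\delta_j\varrho}$ contributes $(\gamma_n+o(1))\lambda_jW_i(\xi_j)$ to $E_g(W_i,W_j)=\int b\bar U_j^qW_i\,dm$. The complement has $\mu_j$-measure $o(1)$, so its part where $r_i\ge\varrho/4$ contributes $o(\ee_{ij})$. Where $r_i<\varrho/4$ we have $r_j\ge c\varrho$, and the contribution is $O(\ee_{ij}\delta_j/\varrho)$.
\end{proof}

\section{Proof of Proposition \ref{energy}}\label{appB}

\subsection{The mass}
We use the positive mass theorem in the following form. See \cite{SY1,S} for $n\le7$, and \cite{SY2} and \cite[Corollary 1.6]{BW} for all dimensions.

\begin{theorem}\label{pmt}
Let $N$ be a closed connected Riemannian manifold of dimension $n\ge3$ with positive conformal Laplacian, which is flat near a point. If the Green function with pole at that point is normalized as $|x|^{2-n}+A+O(|x|)$, then $A\ge0$.
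\end{theorem}

Let $\Gamma=|x|^{2-n}$. Let $g$ be a metric on $M$ which equals $e^h$ in a boundary chart, with $h$ admissible and $h=O(|x|^{D+1})$. Define
\begin{align*}
\ell(v)&=(E_g-E_0)(\chi\Gamma,v)-\int(2\nabla\chi\cdot\nabla\Gamma+\Gamma\Delta\chi)v,\\
\mathfrak a&=\int_{\R^n_+}|\nabla((1-\chi)\Gamma)|^2+\big(E_g-E_0-E_1[\chi_{1/2}h]\big)(\chi\Gamma,\chi\Gamma).
\end{align*}
In each difference of forms we subtract the integrands of \eqref{first}. Since $2D\ge n-3$, we have $\int\{h\}^2r^{4-2n}<\infty$ also for $\delta=0$. So $\ell$ is bounded on $H^1(M)$ and $\mathfrak a$ is finite. If $g$ is of positive type, let $\psi$ solve $E_g(\psi,\cdot)=-\ell$, and put
\[
G=\chi\Gamma+\psi,\qquad\mathfrak m(g)=-\mathfrak a-\ell(\psi).
\]
Then $E_g(G,v)=\gamma_nv(0)$ for smooth $v$. So $G$ is the Green function; it is positive and $G/\Gamma\to1$ at the origin.

\begin{lemma}\label{mass}
If $(M,g)$ is of positive type and not conformally equivalent to the ball, then $\mathfrak m(g)>0$.
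\end{lemma}
\begin{proof}
\emph{Step 1: metrics which are Euclidean near the origin.} In this case $E_1[\chi_{1/2}h](\Gamma,\Gamma)=0$, and an integration by parts gives $\mathfrak a=\ell(\chi\Gamma)$. Hence
\[
\mathfrak m(g)=-\ell(G)=E_g(\psi,G)=\gamma_n\,(G-\Gamma)(0).
\]
We take this formula as the definition of $\mathfrak m$ for every metric of positive type which is Euclidean near the origin. If $g'$ is another one, with Green function $G'$, testing the equations with $G'-G$ gives
\begin{equation}\label{massvar}
\mathfrak m(g)-\mathfrak m(g')=(E_{g'}-E_g)(G,G').
\end{equation}

We claim that $\mathfrak m(g)\ge0$. As in \cite{ABL}, we double the manifold. Write $g=dt^2+\gamma_t$ in a collar of $\de M$. Let $g^j=dt^2+\gamma_{t\vartheta(jt)}$, where $\vartheta$ vanishes near $0$ and equals $1$ on $[1,\infty)$. This does not change $g$ near the origin. After an integration by parts in $t$, the form $E_{g^j}$ contains only first $t$-derivatives of the metric and no boundary term. These derivatives are bounded, and $g^j=g$ for $t\ge1/j$. So $E_{g^j}\to E_g$ in norm, and $\mathfrak m(g^j)\to\mathfrak m(g)$ by \eqref{massvar}.

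The double of $(M,g^j)$ is smooth. Its conformal Laplacian is positive, because the first eigenfunction is even. Its Green function is the even extension of that of $g^j$. Theorem \ref{pmt} gives $\mathfrak m(g^j)\ge0$, and the claim follows.

\emph{Step 2: the general case.} Let $g^s$ be obtained by replacing $h$ with $(1-\chi_s)h$. As $s\to0$, the forms $E_{g^s}$, the functionals $\ell$ and the numbers $\mathfrak a$ converge to those of $g$. Hence so do $\psi$, in $H^1$, and $\mathfrak m$.

Let $\sigma$ be a smooth symmetric tensor supported away from the origin. Apply Step 1 and \eqref{massvar} to $g^s$ and $g^s+t\sigma$. Their Green functions differ by $O(t)$ in $H^1$, uniformly in $s$. Letting $s\to0$, we obtain for small $|t|$
\[
\mathfrak m(g)\ge(E_{g+t\sigma}-E_g)(G,G)-Ct^2 .
\]
Suppose that $\mathfrak m(g)\le0$. Then the derivative of the right side at $t=0$ vanishes for every $\sigma$. By conformal invariance, $\hat g=G^{4/(n-2)}g$ is critical for $\int\mathcal S_{\hat g}+2\int_\de\tr A$ under compactly supported variations on the punctured manifold. So $\hat g$ is Ricci flat with totally geodesic boundary.

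Its double is complete and Ricci flat. It has asymptotic volume ratio $1$, because $G/\Gamma\to1$. By the Bishop--Gromov theorem it is $\R^n$, so the punctured manifold is a half-space. In particular $M$ is locally conformally flat with umbilic boundary. By Liouville's theorem the conformal map extends across the puncture, and $M$ is conformally equivalent to the ball. This is a contradiction.
\end{proof}

\subsection{The expansion}
It suffices to argue along a sequence with $\delta\to0$ and $\xi\to\xi_0$. By conformal invariance we replace $g$ by $g_\xi$, so that $\bar U_a$ becomes $\bar U=\chi U_\delta$. After pulling back by diffeomorphisms tending to the identity, the chart is fixed and $g_\xi\to g_{\xi_0}$ smoothly. Put
\[
\tau^2=\Theta(a),\qquad R=J_0'(\bar U),\qquad h^\flat=\chi_{1/2}P_\xi,\qquad h'=h_\xi-h^\flat .
\]
Let $g'$ equal $e^{h'}$ in the chart and $g_\xi$ elsewhere. Let $\ell$ and $\mathfrak a$ be associated with the limit of $g'$.

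\emph{Step 1: the uncorrected bubble.} We have $r\{h^\flat\}\lesssim r$, $r\{h'\}\lesssim r^{D+1}$ and $\|h^\flat\|_\delta\lesssim\tau$. Fix $s>0$. The region $|x|>s$ contributes $o(\tau^2)$ to $\|h^\flat\|_\delta^2$, since $w_j/\lambda^2\to\infty$ for all $j\le D$. The region $|x|<s$ contributes $O((s+\delta)\lambda^2)$ to $\|h'\|_\delta^2$. Splitting at $|x|=s$ and then letting $s\to0$, we find
\[
\int r^4\{h^\flat\}^2\{U_\delta\}^2+\int r^2\{h^\flat\}\{h'\}\{U_\delta\}^2=o(\tau^2).
\]
It follows that
\begin{align*}
(E_{g_\xi}-E_{g'})(\bar U,v)&=E_1[h^\flat](U_\delta,v)+o(\tau)\|v\|,\\
(E_{g_\xi}-E_{g'})(\bar U,\bar U)&=E_1[h^\flat](U_\delta,U_\delta)+E_2[h^\flat](U_\delta,U_\delta)+o(\tau^2).
\end{align*}
Next, $U_\delta/\lambda\to\Gamma$ smoothly away from $0$. Since $U_\delta$ is a critical point of $I$,
\[
I(\bar U)=\mathfrak E+\tfrac12\lambda^2\int|\nabla((1-\chi)\Gamma)|^2+o(\lambda^2).
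\]
By \eqref{null}, the terms $E_1[h^\flat](U_\delta,U_\delta)$ and $E_1[\chi_{1/2}h'](U_\delta,U_\delta)$ vanish. Dominated convergence in the remaining terms of $g'$ now gives
\begin{align}
R&=E_1[h^\flat](U_\delta,\cdot)+\lambda\ell+o(\tau)\quad\text{in the dual norm},\label{R}\\
J_0(\bar U)&=\mathfrak E+\tfrac12E_2[h^\flat](U_\delta,U_\delta)+\tfrac12\lambda^2\mathfrak a+o(\tau^2).\label{JU}
\end{align}
In particular $\|R\|\lesssim\tau$.

\emph{Step 2: an approximate correction.} Say that a bounded sequence $f$ in $D^{1,2}(\R^n_+)$ \emph{concentrates} if $\int_{|x|>s}\{f\}^2\to0$ for every $s>0$. Since $r\{h_\xi\}\lesssim r$, such a sequence satisfies
\begin{equation}\label{conc}
J_0''(\bar U)[\chi f,v]=I''(U_\delta)[f,\chi v]+o(1)\|v\| .
\end{equation}
Let $V=V_{h^\flat}$. We claim that $V/\tau$ concentrates. On $|x|>s$, the source and the potential in its equation tend to zero. So every weak limit is a finite energy harmonic function with zero Neumann data, and therefore vanishes. Test the equation with $(1-\chi_s)^2V$ and use the Rellich theorem and Hardy's inequality. This proves the claim.

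If $P_{\xi_0}\ne0$, then $\lambda=o(\tau)$, and we set $\psi=0$. If $P_{\xi_0}=0$, then $g'\to g_{\xi_0}$, and we let $\psi$ be the function in the definition of $\mathfrak m(g_{\xi_0})$. As $\psi$ is fixed and $\bar U$ concentrates, $J_0''(\bar U)\psi-E_{g_{\xi_0}}(\psi,\cdot)\to0$. Put $\tilde\phi=\chi V+\lambda\psi$. By \eqref{R} and \eqref{conc}, in both cases
\begin{equation}\label{approx}
\|R+J_0''(\bar U)\tilde\phi\|=o(\tau),\qquad R(\tilde\phi)=E_1[h^\flat](U_\delta,V)+\lambda^2\ell(\psi)+o(\tau^2).
\end{equation}
The mixed terms in $R(\tilde\phi)$ are negligible, because $\chi V/\tau$ and $E_1[h^\flat](U_\delta,\cdot)/\tau$ tend weakly to zero.

\emph{Step 3: conclusion.} Let $\phi=u_a-\bar U$, so that $\|\phi\|\lesssim\tau$. Then
\[
\sum c_\alpha z_{a,\alpha}=J_0'(u_a)=R+J_0''(\bar U)\phi+o(\tau)=J_0''(\bar U)(\phi-\tilde\phi)+o(\tau).
\]
Test this with $\lambda^{-1}\chi\,\mathfrak z_\beta(x/\delta)$. By \eqref{conc} and \eqref{dual}, $c_\beta=o(\tau)$. Hence $\|R+J_0''(\bar U)\phi\|=o(\tau)$. Taylor's formula and the symmetry of $J_0''$ give
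\[
J_0(u_a)=J_0(\bar U)+\tfrac12R(\phi)+o(\tau^2)=J_0(\bar U)+\tfrac12R(\tilde\phi)+o(\tau^2).
\]
By \eqref{JU} and \eqref{approx},
\[
F(a)=\Q_\delta(h^\flat)+o(\tau^2)+\begin{cases}0&\text{if }P_{\xi_0}\ne0,\\\frac12\lambda^2\,\mathfrak m(g_{\xi_0})&\text{if }P_{\xi_0}=0.\end{cases}
\]
Lemmas \ref{poly}(ii) and \ref{mass} yield $F(a)\asymp\tau^2$. The second formula in \eqref{deficit} follows from Lemma \ref{poly}(iii). Indeed $\tau^2\lesssim w_1$, $\lambda^2=o(w_1)$, and $w_j=o(w_1)$ for $j\ge2$.\qed

\section{Proofs of Proposition \ref{reduction} and Lemma \ref{add}}\label{appC}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $\omega=\sum\omega_i\asymp W$ and $\|\phi\|_*=\sup_M|\phi|/\omega$. We have $|z_{i\alpha}|\lesssim\omega_i^q$. By Lemma \ref{aux}, the functions $Z_{i\alpha}=\G z_{i\alpha}$ are $O(\omega_i)$, and their Gram matrix tends to a positive definite block diagonal matrix. So the orthogonal projection $\Pi$ onto $\KK$ extends to $C^0(M)$, and it is uniformly bounded for $\|\cdot\|_*$. Let $\mathscr X\subset C^0(M)$ be the common kernel of the $z_{i\alpha}$, and put
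\[
\mathscr L\phi=\phi-\Pi\,\G(bqW^{q-1}\phi).
\]

\emph{Step 1: $\|\phi\|_*\lesssim\|\mathscr L\phi\|_*$ on $\mathscr X$.} Suppose not. Then there is a sequence with $\max(\delta_i,\ee_{ij})\to0$, $\|\phi\|_*=1$ and $\|\mathscr L\phi\|_*\to0$. We can write
\[
\phi=\mathscr L\phi+\sum_i\phi_i,\qquad\phi_i=\G(\theta_i\omega_i^q),\qquad
\theta_i=\frac{bqW^{q-1}\phi}{\sum_l\omega_l^q}+\sum_\alpha t_{i\alpha}\frac{z_{i\alpha}}{\omega_i^q},
\]
with bounded coefficients $t_{i\alpha}$. The $\theta_i$ are bounded, so $|\phi_i|\lesssim\omega_i$.

Rescale at $(\delta_i,\xi_i)$. By elliptic estimates, a subsequence of $\phi_i$ converges locally uniformly to some $\phi_\infty=O(U)$. By Lemma \ref{aux}(ii), $(\phi-\phi_i)/\omega_i\to0$ in $\mu_i$-measure. Passing to the limit in the equation and in the constraints, we get
\[
I''(U)\phi_\infty=\sum_\alpha t_\alpha\mathfrak y_\alpha,\qquad\int\mathfrak y_\alpha\phi_\infty=0 .
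\]
Testing with the $\mathfrak z_\beta$ gives $t_\alpha=0$. Then $\phi_\infty=0$ by Lemma \ref{nondeg} and \eqref{dual}. Hence $\theta_i\to0$ in $\mu_i$-measure, and $\phi_i=o(\omega_i)$ uniformly by Lemma \ref{aux}(i). This contradicts $\|\phi\|_*=1$. By the Fredholm alternative, $\mathscr L$ is invertible on $\mathscr X$.

\emph{Step 2: existence.} We look for a zero in $\mathscr X$ of
\[
\mathscr M(u)=u-\Pi\,\G(bu^q-\e1_{\de M}u).
\]
By Lemma \ref{aux} and \eqref{dual}, $z_{i\alpha}(W)=o(1)$, so $\|\Pi W-W\|_*=o(1)$. The function $(W^q-\sum\bar U_l^q)/\sum\omega_l^q$ is bounded and tends to zero in $\mu_i$-measure for each $i$. So Lemma \ref{aux}(i) gives $\|\G(bW^q)-W\|_*=o(1)$, and $\|\mathscr M(\Pi W)\|_*=o(1)$.

In a small fixed ball around $W$ for $\|\cdot\|_*$, all functions are comparable to $W$. There $\mathscr M$ is smooth, and $\mathscr M'(u)-\mathscr L$ has norm $O(\|u-W\|_*+\e)$. The contraction principle gives a unique zero $u$ in this ball, with $\|u-W\|_*=o(1)$. It depends smoothly on the parameters by the implicit function theorem. Moreover
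\[
\sum c_{i\alpha}Z_{i\alpha}=u-\G(bu^q-\e1_{\de M}u)=o(\omega),
\]
so $c_{i\alpha}=o(1)$. Testing the equation for $u-W$ with $u-W$ gives $\|u-W\|=o(1)$. This proves (a).

\emph{Step 3: proof of (b).} We use an argument of Lax \cite{L}. On the Hilbert space $\KK$, the operator $1-\mathscr L$ is compact and self-adjoint. Its eigenfunctions with non-zero eigenvalue are continuous. By Step 1, its eigenvalues stay at a fixed distance from $1$. So $J_0''(W)$ is uniformly invertible on $\KK$. For $w=u-\tilde u$ we have $J_\e'(u)-J_\e'(\tilde u)=J_0''(W)w$, up to a small multiple of $\|w\|$. Also $J_\e'(u)$ vanishes on $\KK$, and $\|w-\Pi w\|\lesssim\sum|z_{i\alpha}(\tilde u)|$. This gives (b).

\emph{Step 4: proof of (c).} Let $\de_{i\alpha}$ be the derivative in the $\alpha$-th coordinate of $\xi_i$ for $\alpha<n$, and in $\delta_i$ for $\alpha=n$. We use normal coordinates at $\xi_i$. Differentiating the constraints and using (a) and \eqref{dual},
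\[
\delta_i\de_{i\alpha}\Phi_k=-\sum_\beta c_{i\beta}\,(\delta_i\de_{i\alpha}z_{i\beta})(u)=\sum_\beta c_{i\beta}\big(\delta_{\alpha\beta}+o(1)\big).
\]
So $\ba$ is critical if and only if all the $c_{i\beta}$ vanish. A positive continuous weak solution is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{add}]
Take $j=k$. Let $u,u',v$ be the functions associated with $\ba,\ba^k,a_k$. Put $\tilde u=u'+v$ and $\ee=\sum_{i<k}\ee_{ik}$. Fix $1<t<\frac{n-1}{n-2}$. For $x,y>0$,
\begin{gather*}
|(x+y)^q-x^q-y^q|\lesssim x^{q-\frac t2}y^{\frac t2}+y^{q-\frac t2}x^{\frac t2},\\
\Big|\frac{(x+y)^{q+1}-x^{q+1}-y^{q+1}}{q+1}-x^qy-xy^q\Big|\lesssim x^{q+1-t}y^t+y^{q+1-t}x^t .
\end{gather*}
We apply Lemma \ref{aux}(ii), together with the Sobolev and trace inequalities. This gives
\begin{gather}
\|J_\e'(\tilde u)-J_\e'(u')-J_\e'(v)\|\lesssim\ee^{t/2},\label{res}\\
J_\e(\tilde u)=J_\e(u')+J_\e(v)+J_\e'(u')v-\int bv^qu'\,dm+O(\ee^t).\notag
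\end{gather}
The multipliers of $u'$ are $o(1)$, and $z_{i\alpha}(v)=O(\ee)$ for $i<k$. Hence $J_\e'(u')v=o(\ee)$.

Next, $|v^q-\bar U_k^q|\lesssim(o(1)+r_k)\omega_k^q$. Splitting at $r_k=\theta$, we find
\[
\int r_k\omega_k^q\omega_i\,dm\le C\theta\ee_{ik}+C_\theta\lambda_k^{\frac n{n-2}}\lambda_i .
\]
Since $\lambda_i\lambda_k\lesssim\ee_{ik}$ and $\theta$ is arbitrary, this integral is $o(\ee_{ik})$. By Lemma \ref{aux}(iv),
\[
\int bv^qu'\,dm=\sum_{i<k}E_g(W_k,W_i)+o(\ee)\asymp\ee .
\]

It remains to show that $J_\e(u)-J_\e(\tilde u)=o(\ee)$. Both $J_\e'(u')$ and $J_\e'(v)$ vanish on $\KK$, and $z_{i\alpha}(\tilde u)=O(\ee)$ for all $i\le k$. By \eqref{res} and Proposition \ref{reduction}(b), $\|u-\tilde u\|\lesssim\ee^{t/2}$. Therefore
\[
J_\e(u)-J_\e(\tilde u)=\big(J_\e'(u')+J_\e'(v)\big)(u-\tilde u)+O(\ee^t)=o(1)\,\ee+O(\ee^t).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{gradient}}\label{appD}

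Fix $i$ and write $a_i=(\delta,\xi)$. We work in the chart at $\xi$, with the metric $g_\xi=e^h$. The perturbation becomes $\frac\e2\int_\de\varsigma_\xi u^2$, where $\varsigma_\xi=\varphi_\xi^{-2/(n-2)}$ equals $1$ at the origin. In $B^+_{\rho/2}$ the function $u=u_{\e,\ba}$ is comparable to $U_\delta$, and we write $u=U_\delta+\phi$. By elliptic estimates, $\{u\}+\{\phi\}\lesssim\lambda\rho^{1-n}$ where $r_0\rho\le|x|\le\rho/3$. Put
\[
\Xi=\delta^3|\log\delta|+\e\delta^2+\rho\,\ee .
\]
Since $n\ge5$, we have
\begin{equation}\label{moments}
\int_{B^+_{\rho/2}}r^3\{U_\delta\}^2+\int_{|x|>r_0\rho}r^2\{U_\delta\}^2+\e\int_{\de\R^n_+}rU_\delta^2\lesssim\Xi .
\end{equation}

\emph{Step 1: a weighted estimate.} We claim that
\begin{equation}\label{weighted}
\int_{B^+_{\rho/4}}r\{\phi\}^2\lesssim\Xi .
\end{equation}
We have $\Theta\lesssim\delta^2$, and the argument for \eqref{res} gives $\|J_\e'(W)\|\lesssim\delta+\ee^{1/2}$. By Proposition \ref{reduction}(b) and Lemma \ref{aux}(iii),
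\[
\int_{B^+_{\rho/2}}\{\phi\}^2+\sum_\alpha c_{i\alpha}^2\lesssim\delta^2+\ee .
\]
For $v$ supported in $B^+_{\rho/2}$, the equation for $u$ reads
\begin{equation}\label{eqphi}
E_0(\phi,v)=\int b(u^q-U_\delta^q)v\,dm-(E_{e^h}-E_0)(u,v)-\e\int_\de\varsigma_\xi uv+\sum_\alpha c_{i\alpha}z_{i\alpha}(v).
\end{equation}
Take $v=r\zeta^2\phi$, where $\zeta$ is a cut-off equal to $1$ on $B_{\rho/4}$ and supported in $B_{\rho/3}$. With $w=\zeta\phi$, the left side equals
\[
\int r|\nabla w|^2-\frac12\int w^2\Delta r+O(\rho\ee).
\]
We have $\Delta r\ge(n-1)/r$. Expanding $\int r|\nabla w+\frac{n-1}2wx/r^2|^2\ge0$ gives $\int r|\nabla w|^2\ge\frac{n-1}4\int w^2\Delta r$. So the left side is at least $c\int r\{w\}^2-C\rho\ee$.

On the right side of \eqref{eqphi}, the first and last terms are $O(\delta(\delta^2+\ee))$, by Hardy's inequality and its trace version. The third is $O(\e\delta^2)$. The second is $O\big(\int r^2(\{U_\delta\}+\{w\})\{w\}+\rho\ee\big)$. It is absorbed by Young's inequality and \eqref{moments}. This proves \eqref{weighted}.

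\emph{Step 2: a Pohozaev identity.} Move the $i$-th bubble along a path $(e^{\mu t}\delta,\xi(t))$. We treat two cases: the dilation, with $\mu=1$ and $\dot\xi=0$, and the translation, with $\mu=0$ and $|\dot\xi|=1$. Put
\[
\psi_t(x)=x_\xi\circ x_{\xi(t)}^{-1}(e^{\mu t}x),\qquad\Psi_t(x)=x+\chi_\rho(x)(\psi_t(x)-x).
\]
Define $u_t$ by $u=(\det\nabla\Psi_t)^{\frac{n-2}{2n}}\,u_t\circ\Psi_t$. Then $u_t$ satisfies the constraints of the moved configuration. Hence, at $t=0$,
\[
\frac d{dt}\Phi_k=\frac d{dt}J_\e(u_t).
\]
By conformal and diffeomorphism invariance, $J_\e(u_t)$ is the energy of $u$ for the metric $g_t=(\det\nabla\Psi_t)^{-2/n}\Psi_t^*e^h$, with a transformed weight in the $\e$-term. Where $\chi_\rho=1$, this metric is $e^{h_t}$ with $h_t(x)=h_{\xi(t)}(e^{\mu t}x)$, and the weight is $e^{\mu t}\varsigma_{\xi(t)}(e^{\mu t}x)$. Thus
\[
\dot g=\frac d{dt}\exp(h+t\sigma)+\sigma',\qquad\sigma=\chi_\rho\dot h,\qquad\sigma'=\mathcal D(\chi_\rho\dot\xi)+O(1).
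\]
Here $\sigma$ is admissible. The tensor $\sigma'$ is supported where $\nabla\chi_\rho\ne0$, and the term $O(1)$ satisfies scale-invariant derivative bounds.

The $\e$-term contributes $\mu(\mathfrak c+o(1))\e\delta+O(\e\delta^2+\e\ee)$. The nonlinear terms vary only through the area element on the support of $\sigma'$. They contribute $o(\ee)$ for the dilation and $o(\ee/\rho)$ for the translation. It remains to compute the variations of $\frac12E_{g_t}(u,u)$ due to $\sigma'$ and $\sigma$.

\emph{Step 3: the contribution of $\sigma'$.} For the dilation it is $O(\ee)$. For the translation, rescale by $\rho$ and pass to a subsequence. On the support of $\sigma'$,
\[
\lambda^{-1}\rho^{n-2}u(\rho y)\to\Gamma+\mathfrak h\quad\text{in }C^2,\qquad\mathfrak h(y)=\sum_{j\ne i}\Big(\lim\frac{\lambda_j}\lambda\Big)|y-y_j|^{2-n}.
\]
The sum is over the finite limits $y_j$ of $(\xi_j-\xi)/\rho$. Let $\tilde\Gamma$ be a smooth radial function equal to $\Gamma$ outside $B_{r_0/2}$, and let $v=\tilde\Gamma+\mathfrak h$. Apply the invariance of Step 2 to $v$ in the flat metric. It shows that the variation of $\frac12E(v,v)$ in the direction $\mathcal D(\chi\dot\xi)$ equals
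\[
\int_{\R^n_+}\Delta\tilde\Gamma\;\dot\xi\cdot\nabla(\tilde\Gamma+\mathfrak h)=-\gamma_n\,\dot\xi\cdot\nabla\mathfrak h(0).
\]
The last equality uses symmetry and the mean value property. Scaling back, we obtain the interaction term of \eqref{gx}, with an error $o(\ee/\rho)$.

\emph{Step 4: the contribution of $\sigma$.} Let $P_t\in\mathcal N_1$ be the linear part of $h_t$, and write $P,\dot P$ for its value and derivative at $t=0$. Since $n\ge5$, $\|P\|_\delta$ is finite. So $V_P$ and $\Q_\delta(P)$ are defined by approximation. By scaling and Lemma \ref{poly}(iii),
\[
\Q_\delta(P_t)=\mathfrak b\,(e^{\mu t}\delta)^2\,\mathfrak f(\xi(t)),\qquad\mathfrak b=\lim_{\delta\to0}\beta(\delta)/\delta^2>0 .
\]
Let $V=V_{\dot P}$. For $\delta=1$ it satisfies
\[
|\Delta V|\lesssim r^{1-n}+r^{-4}|V|,\qquad|\de_\nu V|\lesssim r^{2-n}+r^{-2}|V| .
\]
Iterate Green's formula, starting from the bound $|V|\lesssim r^{1-n/2}$ given by finite energy. We obtain $|V|\lesssim rU_\delta$ and $\{V\}\lesssim r\{U_\delta\}$; compare \cite[Proposition 3.1]{CPV}.

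By \eqref{null}, $E_1[\sigma](U_\delta,U_\delta)=0$. Let $E_2[\cdot,\cdot]$ be the polarization of $E_2$. By \eqref{moments} and \eqref{weighted},
\[
\frac12\frac d{dt}E_{\exp(h+t\sigma)}(u,u)=E_1[\dot P](U_\delta,\chi_\rho\phi)+E_2[P,\dot P](U_\delta,U_\delta)+O(\Xi).
\]
By the definition of $V$,
\[
E_1[\dot P](U_\delta,\chi_\rho\phi)=-I''(U_\delta)[V,\chi_\rho\phi]=-I''(U_\delta)[\phi,\chi_\rho V]+O(\rho\ee).
\]
Now take $v=\chi_\rho V$ in \eqref{eqphi}. The multipliers drop out, since $z_{i\alpha}(v)=0$. The quadratic remainder of the nonlinearity is $O\big(\int rU_\delta^{q-1}\chi_\rho\phi^2\,dm\big)$, which is $O(\Xi)$ by \eqref{weighted} and the trace inequality. Hence
\[
-I''(U_\delta)[\phi,\chi_\rho V]=E_1[P](U_\delta,V)+O(\Xi).
\]
Altogether, the contribution of $\sigma$ is
\[
E_1[P](U_\delta,V_{\dot P})+E_2[P,\dot P](U_\delta,U_\delta)+O(\Xi)=-\frac d{dt}\Q_\delta(P_t)+O(\Xi).
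\]
Together with Steps 2 and 3, this proves \eqref{gd} and \eqref{gx}.\qed

\end{document}
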